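# Sparse Feedback with Unknown Server Speeds: Using the Queues as Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dispatcher with logarithmic memory can stabilize $N$ servers of unknown speeds with an arbitrarily small message rate $\delta$ per server. Gamarnik, Tsitsiklis and Zubeldia, who proved this, conjectured that the mean delay must then be at least of order $1/\delta$.

We disprove the conjecture and determine the correct order. With Poisson arrivals, exponential job sizes and queue-length reports, the optimal worst-case delay in large systems is $\Theta(1/(\delta\log(1/\delta)))$, for every memory size from $7\log_2N$ bits up to a small multiple of $N$ bits. The optimal scheme tops up a few servers at sparse synchronous updates, to levels that encode the speeds of the other servers, and reads these levels back while they drain. We also show that the conjectured order is correct when all reports are solicited and carry only a bounded amount of queue information.

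## 1 Introduction

*Background and motivation.* Load balancing in a large server pool draws on two scarce resources: messages between the dispatcher and the servers, and memory at the dispatcher. With identical servers, these are needed only to improve on random assignment. With servers of unknown speeds, they are needed even for stability. A table of $N$ speeds occupies order $N$ bits, so a dispatcher with $O(\log N)$ bits cannot learn the speeds once and for all. It has to keep asking.

Gamarnik, Tsitsiklis and Zubeldia [8] showed that it may ask very rarely. With $\lceil\log_2N\rceil$ bits and an arbitrarily small message rate, one policy is stable for every speed vector with enough total capacity. They noted that the delay could be very large, and conjectured that "the average delay of a policy is at least inversely proportional to its average message rate per server".

The conjecture is plausible. A server that is heard from once every $1/\delta$ time units, and then forgotten, apparently has to be handed about $1/\delta$ jobs at once. We show that this reasoning overlooks a second memory in the system, namely the queues themselves.

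*Storage algorithms.* Our starting point is the hyper-scalable scheme of Van der Boor, Borst and Van Leeuwaarden [3]. There the dispatcher learns a queue length at an occasional update and then counts the jobs that it assigns. This raises the queue to a known level without further communication. Until the next update, that level is an upper bound on the true queue length, and the difference is the number of service completions.

In [3] the levels are equalized so as to balance the load. We choose them so as to carry information.

**Algorithm 1 (Basic storage scheme).** *The servers are grouped in blocks of size $g$. Once every $T=g\tau$ time units, roughly, the dispatcher queries all servers. It tops up a few servers in each block to levels that encode the rounded speeds of that block. Before the next update it visits each block $g$ times. At each visit it queries those few servers, recovers the speeds, and gives each remaining server about $\tau$ time units of work.*

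Both features of the scheme in [3] are needed. The number of completions fluctuates by only about $\sqrt T$, so a queue of length about $T$ retains order $\log T$ bits. And since a queue never exceeds its level, some statements can be certified with no error at all.

*Discussion of additional related work.* For identical servers, the trade-off between memory, messages and vanishing delay is studied in [6, 7]. Pull-based assignment handles heterogeneous servers with about one message per job and a memory of tokens [12]. Sparser feedback is considered in [4, 5, 11], without a logarithmic limit on the memory. Stability and heavy-traffic optimality for heterogeneous servers are studied in [10]. We know of no earlier proof or disproof of the conjecture in [8].

That a queue can convey information goes back to Anantharam and Verdú [1], who use the timing of jobs. Our certificates apply the principle behind Berger's codes for one-directional errors [2]. The drift estimate in Appendix A is Kingman's argument [9].

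*Organization of the paper.* Section 2 presents the model and the key findings. Section 3 collects notation and two preliminary lemmas. Section 4 constructs and analyzes the schemes, and Section 5 proves the matching lower bounds. Section 6 concludes.

## 2 Key findings and contributions

The system has $N$ parallel FCFS servers, with speed vector in
$$\Sigma_N=\Big\{\mu\in(0,\infty)^N:\sum_i\mu_i=N\Big\}.$$
Jobs arrive as a Poisson process of rate $\lambda N$, with $0<\lambda<1$, and must be dispatched immediately. Their sizes are independent, unit exponential and unobserved. Let $Q_i$ be the number of jobs at server $i$, and $|Q|=\sum_iQ_i$. The system starts empty.

The dispatcher has no clock and keeps $B$ bits between events. A policy may depend on $N$, $\lambda$ and the message budget, but not on $\mu$. A *report* of server $i$ is the triple $(i,Q_i,\mu_i)$. Reports arise in two ways.

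- At an arrival, the dispatcher uses its memory and fresh randomness to choose a set of servers, which it queries in a single round. Each query costs two messages. It then selects the destination and updates its memory.
- A server may send an unsolicited report when it completes a job, or at a tick of its own Poisson clock of fixed rate $\nu\ge0$. This costs one message, and the dispatcher may update its memory.

This is the architecture of [7, 8], specialized to Markovian traffic, queue-length reports and local clocks. A counterexample in this narrower class also refutes the conjecture in the wider one. Our lower bounds are claimed only for the model just described.

Let $t_k$ be the $k$-th arrival time and $M_k$ the number of messages up to and including $t_k$. Define
$$q(\mu)=\limsup_{K\to\infty}\frac1{KN}\sum_{k=1}^K\mathbb E|Q(t_k-)|,\qquad m(\mu)=\limsup_{K\to\infty}\frac{\lambda\,\mathbb EM_K}{K}.$$
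In steady state, $m$ is the message rate per server. By PASTA and Little's law, the mean waiting time lies between $(q-1)/\lambda$ and $q/\lambda$. We therefore use $q$ as the measure of delay.

Let $q^*(N,\delta,B)$ be the infimum of $\sup_{\mu\in\Sigma_N}q(\mu)$ over all policies with $B$ bits and $\sup_{\mu\in\Sigma_N}m(\mu)\le\delta$.

### 2.1 Large-system performance

**Theorem 1 (Optimal delay).** *Fix $\lambda$ and $\nu$. There are $c_1,c_2,\delta_0>0$ such that for all $\delta\le\delta_0$, all $N\ge N_0(\delta)$ and all $B$ with $7\log_2N\le B\le\lambda N/200$,*
$$\frac{c_1}{\delta\ln(1/\delta)}\le q^*(N,\delta,B)\le\frac{c_2}{\delta\ln(1/\delta)}.$$

The upper bound is attained by one policy for all $\mu\in\Sigma_N$, with no bound on the ratios of the speeds and no unsolicited reports. Thus the product of delay and message rate can be made arbitrarily small, contrary to the conjecture. The lower bound already holds for speeds in $[\lambda/2,8]$.

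The order of the optimal delay does not change between logarithmic and small linear memory. With a sufficiently large linear memory, the delay is bounded and the message rate is zero (Proposition 2).

### 2.2 Read the queues or not?

The logarithmic gain depends on what the reports reveal. Call a policy *terse* if it uses no unsolicited reports, and each report gives the speed but replaces $Q_i$ by one of $J$ symbols, for a fixed $J\ge1$. Idle/busy reports are an example.

**Theorem 2 (Terse policies).** *If only terse policies are admitted, Theorem 1 holds with $c_1/\delta$ and $c_2/\delta$ as the two bounds, where the constants may also depend on $J$.*

The upper bounds in the two theorems are Propositions 3 and 1, respectively. Both lower bounds are contained in Proposition 4.

## 3 Notation and preliminaries

Each server $i$ has an independent Poisson process of *potential completions* of rate $\mu_i$. Each of these removes a job if there is one. For a parameter $\tau$, put
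$$\varepsilon=\frac{1-\lambda}{8},\qquad C=\lceil\lambda N\tau\rceil,\qquad a_i=\lfloor(1-\varepsilon)\tau\mu_i\rfloor .$$
Thus $C$ arrivals take about $\tau$ time units, and $a_i$ is slightly less than what server $i$ can process in that time.

Throughout Sections 3 and 4, $\tau$ is large in terms of $\lambda$, and $N$ is large in terms of $\tau$ and $\lambda$. The letter $c$ denotes constants that depend only on $\lambda$ and may change from line to line.

Our schemes divide the arrivals into consecutive *periods*, and group $g$ consecutive periods into an *epoch*. The history before an arrival determines whether it opens a period. For a quantity $U$ associated with an epoch, we write $\|U\|$ for $(\mathbb E[U^2\mid\text{history before the epoch}])^{1/2}$.

The first lemma bounds the queue at a server that is fed in batches. It is proved in Appendix A.

**Lemma 1.** *Suppose that every period has between $C$ and $12C/\lambda$ arrivals. Suppose that server $i$ receives at most $a_i$ regular jobs per period, and otherwise only extra jobs, whose number $U$ in each epoch satisfies $\|U\|\le\varepsilon\mu_i\tau/4$. Then*
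$$\limsup_{K\to\infty}\frac1K\sum_{k=1}^K\mathbb EQ_i(t_k-)\le c(1+\mu_i\tau).$$

### Spare jobs

Queries are made at arrivals, and the arriving job needs a destination even if the replies suggest none. We call such jobs *spare*. They are sent to a set $\mathcal E$ of servers with speeds at least $1/4$ and total speed at least $N/2$. Membership of $\mathcal E$ will be recognizable from a report and the dispatcher's memory.

The first arrival of each epoch is spare. At that arrival the dispatcher queries all servers and stores $n=|\mathcal E|$. It draws a *current server* $I$ uniformly from $\mathcal E$, with a credit of $\lceil\mu_I\rceil$ jobs.

Every spare job goes to the current server and uses up one credit, if any is left. If the credit is zero when a spare job arrives, the dispatcher first queries a uniformly random set of $\lceil N/n\rceil$ servers. If this set meets $\mathcal E$, a uniformly chosen member $I$ of the intersection becomes the current server, with credit $\lceil\mu_I\rceil$. These queries are made together with any others at the same arrival.

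The next lemma, proved in Appendix B, shows that $O(N)$ spare jobs per epoch are harmless.

**Lemma 2.** *Suppose that, given the history before an epoch, its number $D$ of spare jobs is independent of the random choices just described, and that $\|D\|\le hN$ with $h\ge1$. Then the number $G_i$ of spare jobs sent to server $i$ satisfies $\|G_i\|\le ch\mu_i$. The conditional expected number of queries made by this procedure is at most $chN$.*

Finally, suppose that each epoch has at least $gC$ arrivals and uses at most $cN$ queries in conditional expectation. The first $K$ arrivals meet at most $\lceil K/(gC)\rceil$ epochs, so
$$m(\mu)\le\frac{c}{g\tau}.\tag{1}$$

## 4 Sparse updates

We first analyze a scheme that asks every server for its speed before feeding it. We then add storage.

### 4.1 Direct updates

To treat server $i$ *directly*, the dispatcher queries it at one arrival, which is spare, and sends it the next $a_i$ jobs. A *round* consists of exactly $C$ arrivals. In a round the dispatcher goes through the servers in order, and stops wherever it is when the round ends.

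**Proposition 1 (Delay without storage).** *There is a terse policy with $7\log_2N$ bits such that $q(\mu)\le c\tau$ and $m(\mu)\le c/\tau$ for all $\mu\in\Sigma_N$.*

*Proof.* Take $g=1$ and $\mathcal E=\{i:\mu_i\ge1/4\}$. An epoch consists of its opening arrival and one round in which the servers are treated directly. Since $\sum_ia_i\ge(1-\varepsilon)N\tau-N\ge C$, the round ends before the servers run out.

The number of spare jobs is a function of $\mu$ and is at most $N+1$. Lemma 2 gives $\|G_i\|\le c\mu_i\le\varepsilon\mu_i\tau/4$. Summing Lemma 1 over $i$ yields $q\le c\tau$, and (1) yields $m\le c/\tau$. Queue lengths are never used.

The dispatcher stores six integers of size at most $N\tau+1$: the position in the round, the server being treated, its remaining jobs, $I$, the credit and $n$. A bounded number of further bits suffices. ∎

Taking $\tau=c/\delta$ gives the upper bound in Theorem 2.

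**Proposition 2 (Linear memory).** *With $(2+1/\varepsilon)N$ bits there is a policy such that $q(\mu)\le c$ and $m(\mu)=0$ for all $\mu\in\Sigma_N$.*

*Proof.* At the first arrival, query all servers and store the numbers $k_i=\lfloor\mu_i/\varepsilon\rfloor$ in unary. Then run rounds with a constant $\tau$, giving server $i$ up to $\lfloor(1-\varepsilon)\tau\varepsilon k_i\rfloor\le a_i$ jobs per round. These allotments sum to at least $(1-\varepsilon)^2N\tau-N\ge C$. Lemma 1 applies with $U=0$. ∎

### 4.2 Dynamics of the storage scheme

We now make Algorithm 1 precise. Put
$$g=\Big\lfloor\frac\varepsilon8\log_2\tau\Big\rfloor,\qquad T=g\tau,\qquad\Delta=\lceil\tau^{3/4}\rceil,\qquad L=2^g .$$

*Blocks.* Split the servers into $\lfloor N/g\rfloor$ consecutive blocks of size $g$ and a remainder of fewer than $g$ servers. Choose three cyclically consecutive positions within a block, the same for all blocks. The servers in these positions form the *bank*, and all other servers are *workers*.

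By averaging over the $g$ choices, some choice gives the bank a total speed of at most $3N/g$. The dispatcher finds the first such choice at the opening query of each epoch. Let $\mathcal E$ be the set of workers with speed at least $1/4$. Its total speed is at least $3N/4-3N/g\ge N/2$.

A worker is *slow* if $\mu_i<\tau^{-2}$. Bank servers and slow workers together are the *storage servers*.

A block is *light* if its total speed is at most $g^2$, and *heavy* otherwise. There are at most $N/g^2$ heavy blocks.

*Words.* A *word* is a triple $(Z,u,k)$, where

- $Z$ is a set of worker positions in a block;
- $u\in\{1,\dots,g\}$;
- $k$ is a vector of nonnegative integers, indexed by the worker positions, which vanishes on $Z$ and has sum at most $g/\varepsilon$.

There are at most $2^{g(3+1/\varepsilon)}\le2^{2g/\varepsilon}\le\tau^{1/4}$ words. We number them $0,1,2,\dots$. A word allots $\lfloor(1-\varepsilon)\tau\varepsilon uk_i\rfloor$ jobs to worker $i$. This is at most $g^2\tau$, and is zero on $Z$.

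In the *true word* of a light block, $Z$ is the set of slow workers, $u$ is the average speed in the block rounded up, and $k_i=\lfloor\mu_i/(\varepsilon u)\rfloor$. Its allotment to worker $i$ lies between $(1-\varepsilon)\tau(\mu_i-\varepsilon u)-1$ and $a_i$.

The numbers $gu$ sum to at most $2N$ over the light blocks. Hence, if every worker gets either $a_i$ or its true allotment, the total is at least
$$(1-\varepsilon)\tau\Big(N-\frac{3N}g-2\varepsilon N\Big)-N\ge(1-4\varepsilon)N\tau-N\ge C.\tag{2}$$

*Signatures.* Give the sets $Z$ of at least two worker positions distinct labels $b(Z)\in\{1,\dots,L-1\}$. The *signature* $\sigma(Z)$ is the vector with entry $b(Z)$ at the first element of $Z$, entry $L-b(Z)$ at the second, and zeros elsewhere. For a singleton $Z$, it has entry $L$ at the only element.

Distinct nonempty sets have distinct signatures, and every signature has sum $L$.

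*Levels.* Of the first two bank servers in a block, the faster is the *timer* $\alpha$ and the other is the *register* $\beta$, with ties broken by position. The third is the *flag* $\phi$. Let $X(y)=\lceil3yT\rceil+\Delta$. In a light block whose true word $(Z,u,k)$ has number $w$, the levels are
$$x_\alpha=X(\mu_\alpha),\qquad x_\beta=X(\mu_\beta)+5\Delta w,\qquad x_\phi=X(\mu_\phi)\,\mathbf 1\{Z=\emptyset\},$$
and $x_i=\sigma_i(Z)$ for $i\in Z$. All other storage servers have level $0$. The levels depend only on $\mu$, and
$$\sum_ix_i\le3T\cdot\frac{3N}g+\frac Ng\big(3\Delta+3+5\Delta\tau^{1/4}+L\big)\le10N\tau.\tag{3}$$

*Writing.* After the opening arrival of an epoch, the dispatcher goes through the blocks. At one spare arrival it queries the whole block and records the deficits $x_i-Q_i$ of its storage servers. The following arrivals are used to pay these deficits.

*Reading.* The epoch continues with $g$ rounds. In each round the dispatcher goes through the blocks and proceeds as follows.

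1. At a spare arrival it queries the three bank servers. It selects the word $(Z',u',k')$ whose number is nearest to
$$\frac1{5\Delta}\Big[Q_\beta-X(\mu_\beta)+\frac{\mu_\beta}{\mu_\alpha}\big(X(\mu_\alpha)-Q_\alpha\big)\Big].\tag{4}$$
2. If $Z'=\emptyset$, the word is accepted when $Q_\phi>0$. Otherwise, at another spare arrival, it queries the one or two servers in the support of $\sigma(Z')$. The word is accepted when each of them is slow and has $Q_i=\sigma_i(Z')$.
3. If the word is accepted, the workers receive its allotments. If not, the workers of the block are treated directly.

The remainder is treated directly. A round is cut off after $C$ arrivals. If the pass finishes earlier, the remaining arrivals of the round are spare.

Each round is a period, except that the opening arrival and the writing are added to the first one. By (3), these add at most $11N\tau\le11C/\lambda$ arrivals. So the period lengths are as required in Lemma 1, and an epoch has between $gC$ and $2gC$ arrivals.

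In addition to the six integers of Proposition 1, the dispatcher stores the bank positions, the round number, the current step, one word and at most five deficits. The size of these items does not depend on $N$, so $7\log_2N$ bits suffice. Exact speeds are used only at the arrival at which they are reported.

#### 4.2.1 Interpretation

Expression (4) uses the timer to estimate how long the register has been draining. What remains is noise of order $\sqrt T$, up to logarithmic factors, which is much smaller than the spacing $5\Delta$.

Decoding errors are therefore rare, but their probability is not zero. Since a speed in $\Sigma_N$ can be arbitrarily small, any fixed error probability could overload some server. Step 2 removes this danger: a slow worker hardly drains, so it can hold a signature that identifies all slow workers of its block with certainty.

### 4.3 Performance

**Proposition 3 (Delay with storage).** *The storage scheme satisfies $q(\mu)\le c\tau$ and $m(\mu)\le c/(\tau\ln\tau)$ for all $\mu\in\Sigma_N$.*

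The proof uses three lemmas. The first is deterministic, and rests on the fact that service can only lower a queue.

**Lemma 3.** *Storage servers receive jobs only during writing, and satisfy $Q_i\le x_i$ at all times. Whenever a word $(Z',u',k')$ is accepted, the block is light and $Z'$ is its set of slow workers.*

*Proof.* We use induction over the arrivals. Paying a deficit preserves $Q_i\le x_i$.

Consider an accepted word, and let $Z$ be the set of slow workers of the block. If $Z'=\emptyset$, then $0<Q_\phi\le x_\phi$, so the block is light and $Z=\emptyset$.

If $Z'\ne\emptyset$, every $i$ in the support of $\sigma(Z')$ is slow and has $\sigma_i(Z')=Q_i\le x_i$. So the block is light, $Z\neq\emptyset$, and $\sigma(Z')\le\sigma(Z)$ coordinatewise. Both vectors have sum $L$. Hence they are equal, and $Z'=Z$.

An accepted word thus allots nothing to slow workers. Direct treatment gives them $a_i=0$ jobs, and they are not in $\mathcal E$. Bank servers are excluded from all three kinds of assignment. ∎

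Call a light block *misread* in an epoch if Step 1 ever selects a word other than its true word. Call it *faulty* if it is misread or its true word is ever rejected.

**Lemma 4.** *Given the history before an epoch, a light block is misread with probability at most $\tau^{-20}$ and faulty with probability at most $\tau^{-1/2}$.*

*Proof.* Let $s_0$ be the time at which the block is queried for writing. Let $\Pi_i(s)$ count the potential completions at server $i$ in $(s_0,s_0+s]$. Consider four events.

(i) *The epoch lasts longer than $3T$.* It contains at most $2gC$ interarrival times. The sum of that many has mean $2T+O(1/N)$ and variance $O(1/N)$ for fixed $\tau$. So this event has probability $O(1/N)$.

(ii) *The block has a potential completion while its deficits are being paid.* The number of arrivals involved is bounded in terms of $\tau$, and the block has total speed at most $g^2$. So this event also has probability $O(1/N)$.

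(iii) *For some bank server $i$ of the block and some $s\le3T$, $|\Pi_i(s)-\mu_is|\ge\Delta$.* For a unit-rate Poisson process $\Pi$, Doob's inequality and the Bernstein bound give
$$\mathbb P\Big(\sup_{s\le y}|\Pi(s)-s|\ge\Delta\Big)\le2\exp\Big(-\frac{\Delta^2}{2(y+\Delta)}\Big).$$
With $y=3g^2T$, event (iii) has probability at most $6\exp(-\sqrt\tau/(8g^3))$.

(iv) *A slow worker of the block with a positive level has $\Pi_i(3T)>0$.* There are at most two such workers, so the probability is at most $6T\tau^{-2}=6g/\tau$.

Suppose that none of (i)–(iii) occurs. Every storage server of the block then holds exactly $x_i$ jobs when the deficits have been paid. A bank server with $x_i>0$ has $\Pi_i(3T)<3\mu_iT+\Delta\le x_i$. At each reading time $s_0+s$ it therefore satisfies $Q_i=x_i-\Pi_i(s)>0$.

It follows that (4) equals
$$w+\frac1{5\Delta}\Big[-\big(\Pi_\beta(s)-\mu_\beta s\big)+\frac{\mu_\beta}{\mu_\alpha}\big(\Pi_\alpha(s)-\mu_\alpha s\big)\Big].$$
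Since $\mu_\beta\le\mu_\alpha$, this is within $2/5$ of $w$, and the true word is selected. If (iv) does not occur either, the true word is accepted. Adding the probabilities proves the lemma, for large $\tau$ and then large $N$. ∎

**Lemma 5.** *The number $D$ of spare jobs in an epoch satisfies the hypotheses of Lemma 2 with $h=c$.*

*Proof.* The course of the writing and of the rounds depends only on the speeds and on the queue lengths of the storage servers. These servers receive no spare jobs. This gives the required independence.

Let $F$ and $F'$ be the numbers of faulty and misread blocks. The opening arrival and the writing produce at most $1+N/g$ spare jobs. In each round, the spare jobs are

- at most $2N/g$ for Steps 1 and 2;
- at most $g(N/g^2+F+1)$ for direct treatment;
- at most $g^2\tau F'$ at the end of the round.

The last bound follows from (2), because the true allotments of a light block sum to at most $g^2\tau$. Hence $D\le cN+g^2F+g^3\tau F'$.

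By Lemma 4 and Minkowski's inequality, $\|F\|\le(N/g)\tau^{-1/4}$ and $\|F'\|\le(N/g)\tau^{-10}$. Therefore $\|D\|\le cN$. ∎

*Proof of Proposition 3.* By Lemma 3 and (3), the storage servers together hold at most $10N\tau$ jobs.

Consider any other server $i$, so that $\mu_i\ge\tau^{-2}$. Jobs assigned directly or by the true word count as regular. There are at most $a_i$ of them per period. The extra jobs are the spare jobs and at most $g^3\tau$ jobs from wrong words. The latter occur only if the block is light and misread. Lemmas 2, 4 and 5 give
$$\|U\|\le c\mu_i+g^3\tau\cdot\tau^{-10}\le c\mu_i+\tau^{-2}\le\varepsilon\mu_i\tau/4 .$$
Summing Lemma 1 over these servers yields $q\le c\tau$.

Writing uses at most $N$ queries per epoch, and the rounds use at most $3D$. By Lemmas 2 and 5, the conditional expected total is at most $cN$. Now (1) gives $m\le c/(g\tau)\le c/(\tau\ln\tau)$. ∎

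Take $\tau=A/(\delta\ln(1/\delta))$ with a large constant $A$. For small $\delta$ we have $\ln\tau\ge\frac12\ln(1/\delta)$, and hence $m\le\delta$. This proves the upper bound in Theorem 1.

**Remark (Arbitrary initial states).** The opening query reveals whether $Q_i\le x_i$ holds for all storage servers. If it does not, let the epoch skip the writing and treat all workers directly. The storage servers then receive nothing. So the inequalities are restored after a number of epochs with finite mean, and they persist by Lemma 3.

In such an epoch $D\le gN+1$. Thus $\|U\|\le cg\mu_i$, and Lemma 1 still applies. With this addition, Proposition 3 holds from every initial state. If the memory is cleared between epochs, the empty system at the start of an epoch is reachable from every state. The bound on $q$ then implies positive recurrence.

## 5 Lower bounds

In this section $c$ may also depend on $\nu$ and $J$. Entropy $H$ and mutual information $I$ are measured in nats.

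**Proposition 4 (Delay lower bound).** *Let $\delta$ be small, $N$ large and $B\le\lambda N/200$. Suppose that a policy satisfies $m(\mu)\le\delta$ and $q(\mu)\le\bar q$ for all $\mu\in\Sigma_N\cap[\lambda/2,8]^N$. Then $\bar q\ge c_1/(\delta\ln(1/\delta))$. If the policy is terse, then $\bar q\ge c_1/\delta$.*

We examine a time window whose length is proportional to $\bar q$. The assignments in this window must carry order $N$ nats of information about $\mu$. Little of this can come from the memory, and the reports can supply only about $\ln(1/\delta)$ nats each.

### 5.1 Random speeds and the window

Form $\lfloor N/8\rfloor$ groups of eight servers. Independently in each group, a uniformly chosen server is *fast*, with speed $8-7\lambda/2$. The other seven have speed $\lambda/2$. Any remaining servers have speed $1$. Expectations now include this choice of $\mu$.

Give each server a Poisson process of *ticks* of rate $8+\nu$, independent of $\mu$. A tick at server $i$ is a potential completion with probability $\mu_i/(8+\nu)$, and an opportunity for an unsolicited report with probability $\nu/(8+\nu)$. Otherwise it has no effect.

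We may assume that $\bar q\ge1$, since the bounds to be proved exceed $1$ for small $\delta$. Put $K=\lceil100N\bar q\rceil$ and $t=K/(\lambda N)$, so that $t\le101\bar q/\lambda$.

Consider the windows $[t_k,t_{k+K})$, each of mean length $t$. Let $Q^0=Q(t_k-)$ and $Q^1=Q(t_{k+K}-)$, and let $M$ be the number of messages in the window.

The distribution of $\mu$ has finite support. So the averages over $k$ of $\mathbb E|Q^0|/(N\bar q)$, $\mathbb E|Q^1|/(N\bar q)$ and $\mathbb EM/(\delta Nt)$ each have upper limit at most $1$. We can therefore fix $k$ with
$$\mathbb E|Q^0|\le4N\bar q,\qquad\mathbb E|Q^1|\le4N\bar q,\qquad\mathbb EM\le4\delta Nt.\tag{5}$$
Let $r_i$ be the number of jobs sent to server $i$ in this window, so that $\sum_ir_i=K$.

### 5.2 Information needed and information available

**Lemma 6.** $I(\mu;r)\ge\lambda N/100$.

*Proof.* Let $S_i$ be the number of potential completions at server $i$ in the window. Then $r_i\le S_i+Q_i^1$, and hence
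$$\sum_{i\text{ fast}}\min(r_i,16t)\ge K-\sum_{i\text{ not fast}}S_i-|Q^1|-\sum_{i\text{ fast}}(S_i-16t)^+ .$$
The first sum on the right has mean at most $K/2+7t$.

Given $\mu$, the variable $S_i$ has mean at most $8t$ and variance at most $8t+64t^2/K\le16t$. The inequality $(y-a)^+\le y^2/(4a)$, with $a=8t$, gives $\mathbb E(S_i-16t)^+\le1/2$.

By (5), the left side therefore has mean at least $K/2-7t-4N\bar q-N/16\ge0.4K$ for large $N$. Put $\rho_i=\min(r_i,16t)/(16t)$ and $f(\mu,r)=\sum_{i\text{ fast}}\rho_i$. We have shown that
$$\mathbb Ef(\mu,r)\ge0.4\,\frac{\lambda N}{16}.$$

Let $\mu'$ be an independent copy of $\mu$. Use independence across groups, and $e^\rho\le1+(e-1)\rho$ on $[0,1]$. This gives
$$\mathbb E\big[e^{f(\mu',r)}\mid r\big]\le\exp\Big(\frac{e-1}8\sum_i\rho_i\Big)\le\exp\Big(0.22\,\frac{\lambda N}{16}\Big).$$
The Donsker–Varadhan inequality states that $I(\mu;r)\ge\mathbb Ef(\mu,r)-\ln\mathbb Ee^{f(\mu',r)}$. The right side is at least $0.18\lambda N/16\ge\lambda N/100$. ∎

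For the opposite direction we need a bound on the entropy of a list.

**Lemma 7.** *A random finite list of nonnegative integers, with expected length at most $\ell$ and expected sum at most $s$, has entropy at most $\ln2+\ell\ln\big(2e(1+s/\ell)\big)$.*

*Proof.* Compare with the law under which the length is $j$ with probability $2^{-j-1}$, and the entries are independent and geometric on $\{0,1,\dots\}$ with mean $s/\ell$. The entropy is at most the cross-entropy, which is at most
$$(\ell+1)\ln2+\ell\ln(1+s/\ell)+s\ln(1+\ell/s).$$
The last term is at most $\ell$. ∎

A policy could query one very long queue repeatedly, so reported queue lengths need not be small on average. The next proof avoids this difficulty by recording the initial length of each queue only once.

**Lemma 8.** *We have $I(\mu;r)\le(B+1)\ln2+c\delta Nt\ln(1/\delta)$. For terse policies, the factor $\ln(1/\delta)$ may be omitted.*

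*Proof.* Let $\Xi$ consist of the arrival times, the tick times of all servers, and the dispatcher's random variables in the window. It is independent of $\mu$.

Go through the reports of the window in order. For a report of server $i$, append four integers to a list $\mathcal L$:

1. a label in $\{0,1,2\}$ for $\mu_i$;
2. the number of completions at $i$ since its previous report in the window, or since the start of the window;
3. the value $Q_i^0$ if this is the first report of $i$ in the window, and $0$ otherwise;
4. if the report is unsolicited, the number of ticks in the whole system since the previous unsolicited report or the start of the window, including the current tick, and $0$ otherwise.

The window can be replayed from $\Xi$, $\mathcal L$ and the memory state at its start. The positive fourth entries locate the unsolicited reports among the ticks, and thereby identify their senders. The dispatcher's queries and assignments are determined by what has already been replayed. Each reported queue length is its initial value, plus the jobs assigned so far, minus the recorded completions.

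Thus $r$ is a function of these three objects. Since $\Xi$ is independent of $\mu$,
$$I(\mu;r)\le B\ln2+H(\mathcal L).$$

The list has length at most $4M$. Its sum is at most $2M+|Q^0|$ plus twice the number of ticks. By (5), Lemma 7 applies with $\ell=16\delta Nt$ and $s=(25+2\nu)Nt$. This gives the first claim.

For a terse policy it suffices to list one integer below $3J$ per report, encoding the speed and the symbol. Lemma 7 with $\ell=4\delta Nt$ and $s=3J\ell$ gives the second claim. ∎

*Proof of Proposition 4.* For large $N$ we have $(B+1)\ln2\le\lambda N/200$. Lemmas 6 and 8 then give
$$\frac{\lambda N}{200}\le c\,\delta Nt\ln(1/\delta),$$
without the logarithm in the terse case. The proposition follows from $t\le101\bar q/\lambda$. ∎

## 6 Conclusions

We have determined the order of the optimal delay for a dispatcher that lacks the memory to store the server speeds. It is $1/(\delta\log(1/\delta))$, which is smaller than the order conjectured in [8]. The gain comes from using top-up levels as storage, and disappears for terse policies.

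The results concern large $N$ for fixed $\delta$ and $\lambda$, and we have not matched the constants. It remains open how large a linear memory must be to give bounded delay. The upper bound remains valid when job sizes are observed and reported, but the lower bound is not proved in that setting. Whether such reports allow a further gain is also open.

## Appendix A: Proof of Lemma 1

Suppose that $Y_{j+1}=(Y_j-S_j)^++U_j$ with nonnegative $S_j$ and $U_j$. Suppose also that, given the past, $S_j-U_j$ has mean at least $d>0$ and $S_j^2+U_j^2$ has mean at most $v$. Then
$$Y_{j+1}^2\le Y_j^2+S_j^2+U_j^2-2Y_j(S_j-U_j).$$
Taking expectations and summing over $j$ gives, for any fixed $Y_1$,
$$\limsup_{K\to\infty}\frac1K\sum_{j\le K}\mathbb EY_j\le\frac v{2d}.\tag{6}$$

Mark each potential completion at server $i$ independently with probability $\varepsilon/2$. Consider two auxiliary queues. The first receives the regular jobs and uses the unmarked completions. The second receives the extra jobs and uses the marked ones. By induction over events, $Q_i$ is at most the sum of their lengths.

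Let $S$ count the potential completions in the $C$ interarrival intervals that follow the first arrival of a period. These intervals lie within the period, and $S$ is independent of the earlier history. Its mean $\theta$ lies in $[\mu_i\tau,2\mu_i\tau]$, and $\mathbb ES^2\le\theta+2\theta^2$.

For period $j$, let $S'_j$ be the unmarked part of $S$, and define $Y'_{j+1}=(Y'_j-S'_j)^++a_i$. For epoch $l$, let $S''_l$ be the marked part of $S$ in its first period, and define $Y''_{l+1}=(Y''_l-S''_l)^++U_l$. Start both sequences at the initial lengths of the auxiliary queues. Throughout period $j$ of epoch $l$,
$$Q_i\le Y'_j+a_i+Y''_l+U_l .$$

Both recursions satisfy the hypotheses of (6), with $d=\varepsilon\mu_i\tau/4$ and $v=c(\mu_i\tau+\mu_i^2\tau^2)$. So the long-run averages of $\mathbb EY'_j$ and $\mathbb EY''_l$ are at most $c(1+\mu_i\tau)$. Moreover $a_i+\mathbb EU_l\le2\mu_i\tau$.

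The first $K$ arrivals meet at most $\lceil K/C\rceil$ periods and $\lceil K/(gC)\rceil$ epochs. These contain at most $12C/\lambda$ and $12gC/\lambda$ arrivals each, respectively. Summing the last display over the arrivals proves the lemma. ∎

## Appendix B: Proof of Lemma 2

Condition on $D$, and put $\eta=2(1+D/N)$. By symmetry, the successive current servers $I_1,I_2,\dots$ are independent and uniform on $\mathcal E$.

The $l$-th current server receives at most $\lceil\mu_{I_l}\rceil+R_l$ jobs, where $R_l$ is the number of unsuccessful searches for its successor. The $R_l$ are i.i.d. geometric and independent of the servers drawn. A search fails with probability at most $(1-n/N)^{N/n}\le1/e$.

Let $\Lambda$ be the first $l$ with $\sum_{j\le l}\lceil\mu_{I_j}\rceil\ge D$. At most $\Lambda$ current servers are used. Each credit is at most $N$ and has mean at least $N/(2n)$. Wald's identity gives
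$$\frac N{2n}\,\mathbb E\Lambda\le D+N,\qquad\text{that is,}\qquad\mathbb E\Lambda\le n\eta .$$

Fix $i\in\mathcal E$, and let $V=\#\{l\le\Lambda:I_l=i\}$. Then $\mathbb EV=\mathbb E\Lambda/n\le\eta$. After any occurrence of $i$, the same bound applies to the conditional mean number of further occurrences. Hence $\mathbb E[V(V-1)]\le2\eta^2$ and $\mathbb EV^2\le3\eta^2$. Since $\mu_i\ge1/4$,
$$\mathbb EG_i^2\le\mathbb EV^2\cdot\mathbb E(\lceil\mu_i\rceil+R_1)^2\le c\mu_i^2\eta^2 .$$
For $i\notin\mathcal E$ we have $G_i=0$.

The expected number of queries is at most $N+\lceil N/n\rceil\,\mathbb E\Lambda\,(1+\mathbb ER_1)\le cN\eta$. Averaging both bounds over $D$ proves the lemma. ∎
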